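\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{defs}[thm]{Definitions}
\newtheorem{rem}[thm]{Remark}
\newtheorem{eg}[thm]{Example}

\newcommand{\tens}{\otimes}
\newcommand{\parr}{\mathbin{\bindnasrepma}}
\newcommand{\loll}{\multimap}
\newcommand{\llol}{\mathrel{\mathrel{\circ}\joinrel\relbar}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\wt}{\operatorname{wt}}

\title{Coherence for braided star-autonomous categories is undecidable}
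\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that no algorithm decides whether a diagram of canonical arrows
commutes in every braided star-autonomous category. The problem is already
undecidable for arrows with one fixed source and one fixed target, each
containing a single occurrence of a single variable. It remains undecidable in
the presence of a cyclic structure (equivalently, a balance), and for ribbon
Grothendieck--Verdier categories and braided linearly distributive categories.
By contrast, the symmetric and planar problems are known to be decidable.
\end{abstract}

\section{Introduction (Overview)} \label{sec:intr}

The structure maps of a braided star-autonomous category can be composed,
tensored and dualised to form \emph{canonical arrows}. The \emph{coherence
problem} is to decide whether two given canonical arrows agree in every such
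category, whatever objects are assigned to their variables. Equivalently, it is
the word problem for the free such category on a set of objects. There are no
generating arrows, and no relations other than the axioms.

The neighbouring problems have well-known answers. For braided monoidal
categories one compares braids \cite{JS}, and for tortile categories one
compares framed tangles \cite{Shum}. Closed categories are harder on account of
their units \cite{KM}, but Blute, Cockett, Seely and Trimble give decision
procedures for both symmetric and planar star-autonomous categories
\cite{BCST}; see also \cite{LS,Hug,DRS}. Heijltjes and Houston show that the
symmetric problem is PSPACE-complete \cite{HH}.

It is natural to expect that these answers can be combined, by drawing proof
nets in three dimensions. Braided nets are studied in \cite{Fle}. Egger and
McCurdy \cite{EM} use a three-dimensional calculus to identify the cyclic
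structures on a braided star-autonomous category with its balances, and
Melli\`es \cite{Mel} proves that ribbon tangles decide equality of proofs when
negation is not required to be involutive. So is there an effective coherence
theorem for braided, or for cyclic braided, star-autonomous categories? We show
that there is none: \emph{both coherence problems are undecidable}
(Theorem~\ref{thm:main}).

The closest lower bounds known to us are that of \cite{HH}, and the theorem of
Delpeuch and Vicary \cite{DV} that the word problem for braided monoidal
categories \emph{with} generating arrows is at least as hard as unknotting.
Our proof rests on two features of the dualising object $d$, which the
following examples illustrate.

\begin{eg} \label{eg:weight}
Consider the groupoid with objects $\Z$ whose only arrows are non-zero complex
scalars $i\to i$. Let the tensor product be addition, let the braiding of $i$
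with $j$ be $2^{ij}$, and take $d=1$. This is a braided star-autonomous
category in which the braiding of $d$ with itself has infinite order. It
assigns to each variable-free formula an integer, which we call its
\emph{weight}. Canonical arrows preserve weight.
\end{eg}

\begin{eg} \label{eg:trace}
Let $e$ be a finite-dimensional commutative algebra. Its finite-dimensional
modules form a star-autonomous category, in which $d$ is the linear dual of
$e$. The evaluation $d\tens(d\loll e)\to e$ is an isomorphism only when $d$ is
an invertible module. Thus the failure of $d$ to be invertible is measured by a
single canonical arrow, which one can try to invert.
\end{eg}

\begin{rem} \label{rem:conv}
We take our definitions from \cite{CS,EM}. A star-autonomous category has a
tensor $(\tens,e)$, a par $(\parr,d)$ and chosen duals; it is \emph{braided} if
$\tens$ carries a braiding $\beta$. We compose from right to left, suppress
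associativity and unit constraints, and write
$\omega_{p,q}=\beta_{q,p}\beta_{p,q}$. The right adjoints of $p\tens(-)$ and
$(-)\tens q$ are $p\loll(-)$ and $(-)\llol q$, and the counit of the former is
$\ev$. Since $e\cong d\loll d$ canonically, every arrow $d\tens p\to d$ has the
form $d\tens g$ for some $g:p\to e$.

By \cite[\S4]{EM}, a cyclic structure on a braided star-autonomous category
amounts to a natural automorphism $\zeta$ of the identity functor such that
$\zeta_{p\tens q}=\omega_{p,q}(\zeta_p\tens\zeta_q)$ and $\zeta_d=\id$. If
moreover $\zeta_{p^*}=(\zeta_p)^*$, one has a \emph{ribbon Grothendieck--Verdier
category} \cite{BD}.
\end{rem}

In section~\ref{sec:guard} we encode the word problem of a group in a simple
reversible machine with integer counters. In section~\ref{sec:wind} we run this
machine inside a braided monoidal category. A counter is the number of times
that a wire winds around a fixed axis, and a step of the machine is an instance
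of the naturality of the braiding.

The simulation needs an arrow which is able to absorb certain braids. A
terminal object would provide one. In section~\ref{sec:unit} we show that the
two units already suffice, by inverting the arrow of Example~\ref{eg:trace} and
then clearing denominators.

It then remains to exclude unintended equalities. In section~\ref{sec:model} we
construct a cyclic braided star-autonomous category in which the equation under
study holds only if the machine accepts. There the weights of
Example~\ref{eg:weight} keep the different wires apart; the use of such counts
to constrain proofs is inspired by \cite{HH}. The conclusions are drawn in
section~\ref{sec:main}.

\section{Guarded systems} \label{sec:guard}

Throughout this section, $Q$ denotes a finitely presented group.

\begin{defs}
A \emph{guarded system} consists of an integer $n$ and pairs $(G_r,S_r)$ of
disjoint subsets of $\{1,\dots,n\}$, for $0\le r\le m$, with $S_0=\emptyset$.
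We write $\delta_r\in\Z^n$ for the indicator vector of $S_r$, and $\equiv$ for
the equivalence relation on $\Z^n$ generated by
\[ x\equiv x+\delta_r \quad\text{whenever $x$ vanishes on $G_r$.} \]
A vector is \emph{accepted} if it is equivalent to one which vanishes on $G_0$.
\end{defs}

The first step of the following proof is Mihailova's construction \cite{Mih}.

\begin{lem} \label{lem:guard}
There are a guarded system and a computable map $w\mapsto x(w)$, from words in
the generators of $Q$ to vectors, such that $x(w)$ is accepted if and only if
$w=1$ in $Q$.
\end{lem}
\begin{proof}
Embed the free group $\Phi$ on the generators in $SL_2(\Z)$, and identify
$\Z^4$ with the $2\times2$ integer matrices. Let $H\le SL_4(\Z)$ be generated
by the maps $v\mapsto gvg^{-1}$, for $g$ a generator, and $v\mapsto\rho v$, for
$\rho$ a relator. Then $H$ preserves $\Phi$, and the orbit of the identity
matrix is the normal closure of the relators. As $\Phi$ is torsion-free, its
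only diagonal element is the identity. So $w=1$ in $Q$ if and only if the orbit
$Hw$ contains a diagonal matrix.

Write each generator of $H$ as a product of at least three factors, each of
which is the identity, an elementary matrix $I+E_{ij}$, or the inverse of one.
Form a directed graph consisting of one cycle for each generator, the cycles
meeting only in a base vertex $o$. Label the edges of each cycle by the
corresponding factors, representing an inverse by a reversed edge. Then all
labels have entries in $\{0,1\}$, distinct edges share at most one vertex, and
the transports along closed paths at $o$ are exactly the elements of $H$.

Our system has four coordinates for each vertex. Write $[p,v]$ for the vector
which equals $v\in\Z^4$ at the vertex $p$ and is zero elsewhere. For each edge
$p\to q$ with label $M$, and each standard basis vector $v$, we take a pair
$(G_r,S_r)$ with
\[ \delta_r=[p,v]+[q,Mv], \]
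where $G_r$ consists of all coordinates at vertices other than $p$ and $q$. Let
$G_0$ consist of all coordinates except the two diagonal ones at $o$, and put
$x(w)=[o,w]$.

For every edge $p\to q$ and every $v\in\Z^4$ we have $[p,v]\equiv[q,-Mv]$.
Hence $x(w)\equiv[o,\pm hw]$ for each $h\in H$, and $x(w)$ is accepted if $w=1$
in $Q$.

Conversely, let $O$ be the set of pairs $(p,v)$ such that $v$ or $-v$ is the
transport of $w$ along some path from $o$ to $p$. Say that an edge $p\to q$
with label $M$ \emph{witnesses} the vector $[p,v]+[q,v']$ if $(q,v'-Mv)\in O$.
A witnessed vector is non-zero. A vector $[p,v]$ is witnessed if and only if
$(p,v)\in O$, and then every edge at $p$ witnesses it. A move belonging to a
witnessing edge preserves $v'-Mv$. If a move belonging to a different edge
applies, then the vector is supported at the common vertex, so that edge is
also a witness. Therefore every vector equivalent to $x(w)$ is witnessed. If
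one of them vanishes on $G_0$, then $Hw$ contains a diagonal matrix.
\end{proof}

\section{Braidings and windings} \label{sec:wind}

Throughout this section a guarded system is fixed, $\cB$ denotes a braided
monoidal category, and $a$ an object of $\cB$, which we call the \emph{axis}.

Given objects $W_1,\dots,W_l$, the \emph{winding} of the $k$th factor is the
automorphism
\[ J(W_k)=\omega_{a\tens W_1\tens\cdots\tens W_{k-1},\,W_k}
   \tens W_{k+1}\tens\cdots\tens W_l \]
of $a\tens W_1\tens\cdots\tens W_l$. These are the Jucys--Murphy braids, and
they commute with one another. By naturality, $J(W_k)$ also commutes with any
arrow applied to a block of factors lying wholly on one side of $W_k$. The next
lemma, which is proven in the appendix, says that several wires can be taken
around the axis in a single bundle.

\begin{lem} \label{lem:bundle}
Let $\Sigma\subseteq\{1,\dots,l\}$. Write $W$ for the tensor product of all the
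$W_k$, and $P$ and $V$ for those of the $W_k$ with $k\in\Sigma$ and
$k\notin\Sigma$ respectively, always in increasing order. There are braids
$b:W\to P\tens V$ and $b':P\tens V\to W$, depending only on $l$ and $\Sigma$,
such that $b'b$ is pure and
\[ \prod_{k\in\Sigma}J(W_k)=(a\tens b')(\omega_{a,P}\tens V)(a\tens b). \]
\end{lem}

\begin{defs} \label{def:real}
A \emph{realisation} of the guarded system in $\cB$ consists of objects $A_i$,
$B_i$, $Z_i$, $C_i$ ($1\le i\le n$) and $D_r$ ($0\le r\le m$), together with
\emph{splittings} and \emph{caps}
\[ c_i:Z_i\tens C_i\to A_i\tens B_i, \qquad f_r:U_r\tens D_r\to e. \]
Here $U_r$ is the tensor product, in order of increasing $i$, of the $Z_i$ with
$i\in G_r$ and the $A_i$ with $i\in S_r$. We put
\begin{align*}
\Gamma&=(Z_1\tens C_1)\tens\cdots\tens(Z_n\tens C_n)\tens D_0\tens\cdots\tens D_m,\\
\Delta&=(A_1\tens B_1)\tens\cdots\tens(A_n\tens B_n)\tens D_0\tens\cdots\tens D_m,
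\end{align*}
and write $u:\Gamma\to\Delta$ for the arrow which applies all the splittings.
For each $r$ it factors as
\[ \Gamma\xrightarrow{\ u_r\ }X_r\xrightarrow{\ v_r\ }\Delta, \]
where $u_r$ applies the $c_i$ with $i\notin G_r$ and $v_r$ applies the others.

The factors of $U_r\tens D_r$ all occur in $X_r$, in the right order. Applied
to these factors, Lemma~\ref{lem:bundle} gives braids
$b_r:X_r\to U_r\tens D_r\tens V_r$ and $b'_r:U_r\tens D_r\tens V_r\to X_r$.
\end{defs}

\begin{defn}
An \emph{absorber} for a realisation consists of an arrow $s:\Delta\to T$, an
automorphism $\gamma$ of $T$, and, for each $r$, an arrow $t_r:V_r\to T$ and an
integer $j_r$, such that
\begin{align}
s\,v_r\,b'_r&=t_r\,(f_r\tens V_r), \tag{\textsc{a}$_1$}\label{a1}\\
s\,v_r\,b'_r\,b_r&=\gamma^{j_r}\,s\,v_r. \tag{\textsc{a}$_2$}\label{a2}
\end{align}
\end{defn}

Note that these are finitely many equations, and that they do not mention the
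axis. Given an absorber and a vector $x\in\Z^n$, we put
\[ J^x=\prod_i J(A_i)^{x_i}, \qquad
   F_x=(a\tens s)\,J^x\,(a\tens u):a\tens\Gamma\to a\tens T. \]
We also put $K_r=J(D_r)\prod_{i\in G_r}J(Z_i)$, which is an automorphism of
$a\tens\Gamma$. The equation that interests us is
\begin{equation}
F_x\,K_0=(a\tens\gamma^{j_0})\,F_x. \tag{\textsc{e}$_x$}\label{ex}
\end{equation}

Informally, $x_i$ is stored by winding $A_i$ while its partner $B_i$ stays
behind. When $x_i=0$, the splitting $c_i$ can be postponed until after the
windings, and this frees $Z_i$ for use in a cap.

\begin{thm} \label{thm:run}
If $x$ is accepted, then \eqref{ex} holds.
\end{thm}
\begin{proof}
Write $\Omega_r$ for the automorphism of $a\tens X_r$ which winds each factor
of $U_r\tens D_r$ once. By naturality,
$(a\tens f_r)\,\omega_{a,U_r\tens D_r}=\omega_{a,e}\,(a\tens f_r)=a\tens f_r$.
Hence Lemma~\ref{lem:bundle}, followed by \eqref{a1} twice and then \eqref{a2},
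gives
\begin{align*}
(a\tens sv_r)\,\Omega_r
&=\bigl(a\tens t_r(f_r\tens V_r)\bigr)(\omega_{a,U_r\tens D_r}\tens V_r)(a\tens b_r)\\
&=a\tens t_r(f_r\tens V_r)\,b_r
 \;=\;a\tens sv_rb'_rb_r
 \;=\;a\tens\gamma^{j_r}sv_r.
\end{align*}

Now suppose that $x$ vanishes on $G_r$. Then so does $x+\delta_r$, and
therefore $J^x$ and $J^{x+\delta_r}$ can be moved past $a\tens v_r$. Likewise
$K_r$ can be moved past $a\tens u_r$. On $a\tens X_r$ we have
$J^{x+\delta_r}K_r=\Omega_rJ^x$, and so
\begin{equation} \label{eq:step}
F_{x+\delta_r}K_r=(a\tens sv_r)\,\Omega_r\,J^x\,(a\tens u_r)
=(a\tens\gamma^{j_r})\,F_x.
\end{equation}
For $r=0$ this says that \eqref{ex} holds whenever $x$ vanishes on $G_0$. For
general $r$, since $K_r$ and $\gamma$ are invertible and $K_r$ commutes with
$K_0$, it shows that the equation holds for $x$ if and only if it holds for
$x+\delta_r$.
\end{proof}

\section{Units and absorbers} \label{sec:unit}

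Throughout this section a guarded system is fixed, and $\cI$ denotes the free
braided star-autonomous category on no generators. We put
\[ L=d\loll e,\qquad E=d\tens L,\qquad \varepsilon=\ev:E\to e, \]
and write tensor powers as exponents.

\begin{defs} \label{def:unit}
Call the symbols $A_i,B_i,Z_i,C_i,D_r$ \emph{letters}, and call those of the
first three kinds \emph{basic}. Number the basic letters from $1$ to $3n$, and
give the $l$th one the weight $-2(m+4)^l$. The \emph{standard realisation} in
$\cI$ takes a basic letter of weight $-k$ to be the object $d^k\loll e$, and
takes
\[ C_i=Z_i\loll(A_i\tens B_i),\qquad D_r=U_r\loll e. \]
Its splittings and caps are the evaluations. Accordingly, we set
$\wt C_i=\wt A_i+\wt B_i-\wt Z_i$ and $\wt D_r=-\wt U_r$, where the weight of a
product is the sum of the weights of its factors. All of these weights are
even.
\end{defs}

\begin{thm} \label{thm:abs}
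The standard realisation has an absorber.
\end{thm}

We prove this by making $d$ invertible. The localisation below is an instance
of standard constructions \cite{Kel,Day73}; it is available because of the
following identity.

\begin{lem} \label{lem:well}
$\varepsilon\tens E=E\tens\varepsilon$.
\end{lem}
\begin{proof}
By Remark~\ref{rem:conv}, the arrow $\varepsilon\tens d:d\tens L\tens d\to d$
equals $d\tens\varepsilon'$ for some $\varepsilon':L\tens d\to e$. The two
arrows $\varepsilon'\tens L$ and $L\tens\varepsilon$ from $L\tens d\tens L$ to
$L$ have the same transpose, since
\[ \varepsilon\,(d\tens\varepsilon'\tens L)
  =\varepsilon\,(\varepsilon\tens d\tens L)
  =\varepsilon\tens\varepsilon
  =\varepsilon\,(d\tens L\tens\varepsilon). \]
So they are equal, and
$\varepsilon\tens d\tens L=d\tens\varepsilon'\tens L=d\tens L\tens\varepsilon$.
\end{proof}

\begin{lem} \label{lem:loc}
There are a braided monoidal category $\cI'$ and a strict braided monoidal
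functor $\cI\to\cI'$, the identity on objects, with the following properties.
\begin{enumerate}
\item $\cI'(X,Y)\cong\operatorname{colim}_k\cI(X,\,Y\llol E^k)$, naturally with
respect to the arrows of $\cI$.
\item In $\cI'$ the object $d$ is invertible, each letter of the standard
realisation is isomorphic to an integer power of $d$, and each cap is an
isomorphism.
\end{enumerate}
\end{lem}
\begin{proof}
Define $\cI'(X,Y)=\operatorname{colim}_k\cI(X\tens E^k,Y)$, where the
transition maps precompose with $X\tens E^k\tens\varepsilon$. This gives (1).
The composite of $f:X\tens E^k\to Y$ and $g:Y\tens E^l\to Z$ is
$g\,(f\tens E^l)$, which is well defined by Lemma~\ref{lem:well}. By the same
lemma, the identity of $X\tens E$ represents an inverse of $X\tens\varepsilon$.
The class of $f$ is $f\,(X\tens\varepsilon^k)^{-1}$, and it follows that $\cI'$
is the localisation of $\cI$ at the arrows $X\tens\varepsilon$.

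The braiding makes $X\tens\varepsilon\tens Y$ isomorphic to
$X\tens Y\tens\varepsilon$. So the tensor product descends to $\cI'$, and with
it the constraints and the braiding. On passing to the colimit in
\[ \cI(Y\tens E^k,\,X\loll Z)\cong\cI(X\tens Y\tens E^k,\,Z), \]
we see that $\ev:X\tens(X\loll Z)\to Z$ is still the counit of a right adjoint
to $X\tens(-)$ in $\cI'$. It is therefore an isomorphism whenever $X$ is
invertible. Since $d\tens L\cong e$ in $\cI'$, the object $d$ is invertible,
and (2) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:abs}]
An automorphism of an invertible object is multiplication by a unique
\emph{scalar}, that is, by an automorphism of $e$. Scalars commute with all
arrows. Let $\lambda$ be the scalar of $\omega_{d,d}$ in $\cI'$. By the hexagon
axioms, the scalar of $\omega_{d^i,d^j}$ is $\lambda^{ij}$ for all integers $i$
and $j$. Every pure braid is a product of conjugates of such double braidings
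and their inverses. So Lemma~\ref{lem:loc}(2) shows that $b'_rb_r$ is
multiplication by $\lambda^{j_r}$ for some integer $j_r$.

In $\cI$, put
\[ T_0=\Delta\tens d\tens d\tens L\tens L,\qquad
   \gamma_0=\Delta\tens\omega_{d,d}\tens L\tens L. \]
In $\cI'$ the automorphism $\gamma_0$ is multiplication by $\lambda$, and there
is an isomorphism $s:\Delta\to T_0$. Thus \eqref{a2} holds in $\cI'$ for
$\gamma_0$. Since the caps are invertible there, we can also solve \eqref{a1}
for the $t_r$.

Only finitely many arrows and equations are involved. By
Lemma~\ref{lem:loc}(1), if $k$ is large enough then $s$ and the $t_r$ are
represented by arrows of $\cI$ into $T=T_0\llol E^k$ which satisfy \eqref{a1}
and \eqref{a2} in $\cI$, with $\gamma=\gamma_0\llol E^k$.
\end{proof}

We fix such an absorber once and for all. The two sides of \eqref{ex} are now
canonical arrows in the single variable $a$, and they are computable from $x$.

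\section{A cyclic model} \label{sec:model}

Throughout this section, \eqref{ex} refers to the standard realisation of a
fixed guarded system and to the absorber just chosen.

\begin{thm} \label{thm:model}
There are a ribbon Grothendieck--Verdier category $\cM$ and an object $a$ of
$\cM$ such that \eqref{ex} holds in $\cM$ only if $x$ is accepted.
\end{thm}

We build $\cM$ in three stages: a small category which records winding numbers,
its symmetric star-autonomous completion, and a twist of the symmetry.

\begin{defs} \label{def:chain}
Consider finite multisets of letters, written additively. We use the names
$\Gamma$, $\Delta$ and $U_r$ also for the corresponding multisets. There are
three kinds of \emph{rule}, all of which preserve weight:
\[
\begin{array}{lrcll}
\text{\emph{split}} & Z_i+C_i&\Rightarrow&A_i+B_i,\\
\text{\emph{cap}} & U_r+D_r&\Rightarrow&0,\\
\text{\emph{collapse}} & Y&\Rightarrow&W & (W\text{ a basic letter, }\wt Y=\wt W).
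\end{array}
\]
A \emph{chain} from $X$ to $X'$ is a finite sequence of multisets, from $X$ to
$X'$, in which each term arises from its predecessor by applying a specified
rule to a submultiset. A chain \emph{carries} an integer combination $\nu$ of
letters if each letter with a non-zero coefficient in $\nu$ occurs somewhere in
the chain.

The category $\cD$ has the multisets as objects. An arrow $X\to X'$ is a
combination carried by some chain from $X$ to $X'$, taken modulo the
equivalence relation generated by the following \emph{moves}:
\begin{equation} \label{eq:move}
\nu\sim\nu+Y-Y'\quad\text{if some such chain carries $\nu$ and uses the rule
$Y\Rightarrow Y'$.}
\end{equation}
Composition and tensor product are both given by addition.
\end{defs}

These operations are well defined because chains can be concatenated and placed
side by side. They make $\cD$ a strict symmetric monoidal category whose
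symmetry is the identity. Each multiset $X$, read as a combination, is an
automorphism $\tau_X$ of the object $X$. Summing \eqref{eq:move} along a chain
gives $\nu+X\sim\nu+X'$ for every $\nu:X\to X'$. So $\tau$ is a monoidal
natural automorphism of the identity functor.

We now allow windings only in the presence of an axis. Let $\cC$ have as
objects the pairs $(X,k)$, where $X$ is a multiset and the \emph{degree} $k$ is
a non-negative integer. All arrows preserve degree. For $k>0$, the arrows
$(X,k)\to(X',k)$ are all the arrows $X\to X'$ of $\cD$. For $k=0$ we keep only
the class of $0$. With degrees added under tensor product, $\cC$ is symmetric
monoidal. It is the disjoint union of subcategories $\cC_g$, indexed by the
\emph{grade} $g=(\text{weight},\text{degree})\in\Z^2$. Because of the collapse
rules,
\begin{equation} \label{eq:term}
(W,0)\text{ is terminal in }\cC_{(\wt W,\,0)}\text{ for every basic letter }W.
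\end{equation}

Let $\cV_g$ be the category of presheaves on $\cC_g$, and let $\cV$ be the
\emph{disjoint union} of the $\cV_g$. Day convolution \cite{Day70},
\[ X_1\tens\cdots\tens X_l=\int^{p_1,\dots,p_l}
   \cC(-,p_1\tens\cdots\tens p_l)\times X_1(p_1)\times\cdots\times X_l(p_l), \]
gives functors $\cV_g\times\cV_h\to\cV_{g+h}$ which are cocontinuous in each
variable. So $\cV$ is symmetric monoidal closed, it has pullbacks, and the
Yoneda embedding $y:\cC\to\cV$ is strong monoidal. If $g$ has odd weight or
negative degree, then $\cC_g$ is empty and $\cV_g$ is the terminal category.

When the $X_i$ have non-negative degrees with positive sum, applying $\tau$ to
$p_i$ under the coend defines an automorphism $\tau_{X_i}$ of
$X_1\tens\cdots\tens X_l$. These automorphisms commute and are natural in all
the $X_j$. If two factors are replaced by their tensor product, then their
automorphisms are multiplied together and the others are unchanged.

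Recall the Chu construction \cite{Chu,Barr}. Let $K$ be an object of a
symmetric monoidal closed category with pullbacks and unit $I$. Then the
triples $(X,\,X',\,X\tens X'\to K)$ form a symmetric star-autonomous category.
Negation exchanges $X$ and $X'$, the unit is $(I,K)$, and the projection to $X$
is strong monoidal.

Let $\cM$ be the Chu construction on $\cV$, with $K$ the unique object of
$\cV_{(1,0)}$. In any triple the grades of $X$ and $X'$ add up to $(1,0)$, so
exactly one of the two has odd weight and carries no information. Grade $\cM$
by the first component. Its objects of even weight, which we call \emph{even},
then form a copy of the even part of $\cV$. Its \emph{odd} objects are the
negations $Y^*$ of the even ones, and $\deg Y^*=-\deg Y$. The object $d$ is
odd, of grade $(1,0)$.

The tensor product of two odd objects is an empty presheaf, and so is initial
in its grade. By closedness, it remains initial in its grade when tensored with
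anything else.

\begin{lem} \label{lem:braid}
The star-autonomous category $\cM$ carries a braiding and a ribbon structure
with the following property. If $a$ is even of degree $1$ and $W_1,\dots,W_l$
are even of degree $0$, then $J(W_k)=\tau_{W_k}$ on
$a\tens W_1\tens\cdots\tens W_l$.
\end{lem}
\begin{proof}
We adapt the braiding of crossed $\Z$-sets \cite{FY}; some care is needed
because $\tau$ is not available in degree $0$. For a list of objects whose
grades add up to $(1,0)$, put
\[ \langle P_1,\dots,P_l\rangle=\cM(P_1\tens\cdots\tens P_l,\,d). \]
We reorder lists freely, using the symmetry $\sigma$ of $\cM$. The number of
odd entries is odd. Call the list \emph{trivial} if it has at least three odd
entries, or an even entry of negative degree. In that case its tensor product
is initial, and the set above is a singleton. Any other list has the form
$X_1,\dots,X_{l-1},Y^*$, with $Y$ and the $X_i$ even, and
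\[ \langle X_1,\dots,X_{l-1},Y^*\rangle=\cV(X_1\tens\cdots\tens X_{l-1},\,Y). \]
Call it \emph{active} if $\deg Y>0$. Otherwise all its entries have degree $0$,
and we call it \emph{idle}.

To each entry $P$ of a list we attach a permutation $\tau_P$ of the associated
set. For an active list, $\tau_{X_i}$ acts by precomposition, and
$\tau_{Y^*}=\prod_i\tau_{X_i}^{-1}$. For the other lists every $\tau_P$ is the
identity. These permutations commute, and are natural in every entry.

Suppose that a shorter list is formed by replacing groups of entries by their
tensor products, which does not change the associated set. We claim that for
any entries $P$ and $Q$ of the shorter list, equal or not,
\begin{equation} \label{eq:merge}
\tau_P^{\deg Q}=\prod_{P'}\tau_{P'}^{\deg Q},
\end{equation}
where $P'$ ranges over the entries of the longer list that make up $P$. By
induction, it suffices to merge two entries. If either list is trivial, or if
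the shorter one is idle, there is nothing to prove. Otherwise both are active,
and \eqref{eq:merge} holds even without the exponents. For two even entries
this was noted above. If $X_1$ is merged with $Y^*$, the new entry is
$(X_1\loll Y)^*$ and the two sets are identified by currying. Currying
preserves $\tau_{X_i}$ for $i>1$, and the permutation attached to the new entry
is $\prod_{i>1}\tau_{X_i}^{-1}=\tau_{X_1}\tau_{Y^*}$. This proves the claim.

Now $\langle P,Q,R\rangle\cong\cM(P\tens Q,R^*)$ and
$\langle P,R\rangle\cong\cM(P,R^*)$. So the Yoneda lemma provides natural
automorphisms $\chi_{P,Q}$ of $P\tens Q$ and $\zeta_P$ of $P$ which act on these
sets as $\tau_P^{\deg Q}$ and $\tau_P^{\deg P}$ respectively. By
\eqref{eq:merge}, they act by the same formulae on longer lists. Put
$\beta_{P,Q}=\sigma_{P,Q}\,\chi_{P,Q}$. When tested on
$\langle P,P',Q,R\rangle$ and $\langle P,Q,Q',R\rangle$, the hexagon axioms
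become
\[ (\tau_P\tau_{P'})^{\deg Q}=\tau_P^{\deg Q}\,\tau_{P'}^{\deg Q},\qquad
   \tau_P^{\deg Q+\deg Q'}=\tau_P^{\deg Q}\,\tau_P^{\deg Q'}. \]
When tested on $\langle P,Q,R\rangle$, the axiom
$\zeta_{P\tens Q}=\omega_{P,Q}(\zeta_P\tens\zeta_Q)$ becomes
\[ (\tau_P\tau_Q)^{\deg P+\deg Q}
  =\tau_P^{\deg Q}\,\tau_Q^{\deg P}\,\tau_P^{\deg P}\,\tau_Q^{\deg Q}. \]
All three identities hold. We have $\zeta_d=\id$ because $\deg d=0$. On
$\langle P,R\rangle$ we have $\tau_R=\tau_P^{-1}$ and $\deg R=-\deg P$, so
$\zeta_P$ and $\zeta_R$ act in the same way. This says that
$\zeta_{P^*}=(\zeta_P)^*$.

Finally, if $P$ and $W$ are even, of degrees $1$ and $0$, then
$\chi_{P,W}=\id$ and $\chi_{W,P}=\tau_W$. Hence $\omega_{P,W}=\tau_W$.
\end{proof}

The choice of weights enters only through the next lemma, whose proof is in the
appendix.

\begin{lem} \label{lem:weight}
In a chain starting at $\Gamma$, each collapse step can be replaced by a
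sequence of split and cap steps having the same effect.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:model}]
Give $\cM$ the structure of Lemma~\ref{lem:braid}, and take $a=y(0,1)$. We
first compute the standard realisation in $\cM$. For even $k>0$, the object
$d^k$ is initial in its grade, so $d^k\loll e$ is terminal in its grade. By
\eqref{eq:term}, each basic letter $W$ is therefore interpreted as $y(W,0)$.
The split and cap rules give arrows of $\cC$ in degree $0$, and their
transposes are arrows $y(C_i,0)\to C_i$ and $y(D_r,0)\to D_r$. Tensoring these
together, we obtain
\[ \eta:y(\Gamma,1)\to a\tens\Gamma,\qquad \eta':y(\Delta,1)\to a\tens\Delta, \]
such that $(a\tens u)\,\eta$ is $\eta'$ preceded by the arrow
$0:\Gamma\to\Delta$ of $\cD$.

Since there is an arrow $s:\Delta\to T$, the object $T$ has grade
$(\wt\Gamma,0)$. Let $\mathbf 1$ be the terminal presheaf of that grade.
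Precompose both sides of \eqref{ex} with $\eta$, and postcompose them with
$a\tens T\to a\tens\mathbf 1$. This removes $s$ and $\gamma$, and leaves two
elements of
\[ (a\tens\mathbf 1)(\Gamma,1)
   \cong\operatorname*{colim}_{(X,0)\in\cC_{(\wt\Gamma,0)}}\cD(\Gamma,X). \]
By Lemma~\ref{lem:braid} and the naturality of $\tau$, they are represented in
$\cD(\Gamma,\Delta)$ by
\[ \nu_x+U_0+D_0\quad\text{and}\quad\nu_x,
   \qquad\text{where }\nu_x=\textstyle\sum_i x_iA_i. \]
The transition maps of the colimit add $0$. So if \eqref{ex} holds, these two
combinations are connected by a finite sequence of moves \eqref{eq:move} and
their inverses, each justified by a chain starting at $\Gamma$. By
Lemma~\ref{lem:weight}, we may assume that these chains use only split and cap
steps. Indeed, refining a chain preserves what it carries, and it turns a
collapse move into a sequence of split and cap moves.

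For a combination $\nu$, define $\xi(\nu)\in\Z^n$ by
$\xi(\nu)_i=\nu(A_i)-\nu(B_i)$; thus $\xi(\nu_x)=x$. A split move changes
neither $\xi(\nu)$ nor $\nu(D_0)$.

Consider a move for the $r$th cap, and let $i\in G_r$. The letter $Z_i$ occurs
once in $\Gamma$, is never created, and is consumed by this cap. So the chain
does not use the $i$th split, and neither $A_i$ nor $B_i$ occurs in it. As the
chain carries $\nu$, we conclude that $\xi(\nu)$ vanishes on $G_r$. The move
changes $\xi(\nu)$ by $\pm\delta_r$, and so preserves its $\equiv$-class.

It follows that $\xi(\nu)\equiv x$ all along the sequence. But the coefficient
of $D_0$ is $0$ at one end and $1$ at the other, so some move uses the $0$th
cap. At that point $\xi(\nu)$ vanishes on $G_0$. Hence $x$ is accepted.
\end{proof}

\section{Undecidability} \label{sec:main}

It remains to assemble the pieces.

\begin{thm} \label{thm:main}
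Let $Q$ be a finitely presented group. There are variable-free formulae
$\Gamma$ and $T$, and a computable map taking each word $w$ in the generators
of $Q$ to a pair of canonical arrows $a\tens\Gamma\to a\tens T$, such that the
following are equivalent:
\begin{enumerate}
\item $w=1$ in $Q$;
\item the two arrows agree in every braided star-autonomous category;
\item they agree in every cyclic braided star-autonomous category;
\item they agree in every ribbon Grothendieck--Verdier category.
\end{enumerate}
In particular, the coherence problem for each of these three kinds of category
is undecidable, and indeed $\Sigma^0_1$-complete.
\end{thm}
\begin{proof}
Take the guarded system of Lemma~\ref{lem:guard}, its standard realisation, and
the absorber of Theorem~\ref{thm:abs}. Send $w$ to the two sides of \eqref{ex}
for $x=x(w)$. Every braided star-autonomous category receives a
structure-preserving functor from $\cI$, so (1) implies (2) by
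Theorem~\ref{thm:run}. Plainly (2) implies (3), and (3) implies (4). By
Theorem~\ref{thm:model}, (4) implies (1).

Each kind of category is defined by finitely many equational axioms, so its
valid equations are recursively enumerable. By the Novikov--Boone theorem
\cite[Ch.~12]{Rot}, there is a finitely presented group whose word problem is
$\Sigma^0_1$-complete.
\end{proof}

\begin{cor}
No computable functor from the free braided star-autonomous category on one
object to a category with decidable equality of arrows is faithful. The same
holds in the cyclic and ribbon cases.
\end{cor}

Thus no decidable notion of braided proof net or decorated tangle can be a
complete invariant of canonical arrows, once units are admitted. The argument
also covers several neighbouring structures.

\begin{cor}
The coherence problem is undecidable for:
\begin{enumerate}
\item each kind of category in Theorem~\ref{thm:main}, with finite products or
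biproducts added;
\item linearly distributive categories whose tensor is braided;
\item braided monoidal closed categories with a terminal object.
\end{enumerate}
\end{cor}
\begin{proof}
For (1), replace $\cM$ by its free additive completion. This inherits all the
structure of $\cM$, and the inclusion is faithful and structure-preserving.

For (2), observe that in a linearly distributive category the objects built
from $e$ and $d$ by $\tens$ and $\parr$ have left and right duals of the same
kind, given by the de Morgan laws. They therefore span a star-autonomous
subcategory, in which the standard realisation and its absorber can be
interpreted. Theorem~\ref{thm:run} does not require the axis to have a dual,
and $\cM$ is linearly distributive.

For (3), let the basic letters be variables, and define $C_i$ and $D_r$ as in
Definitions~\ref{def:unit}. The terminal object is an absorber, so
Theorem~\ref{thm:run} applies. For the converse, use the category of all
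presheaves on $\cC$, interpreting each basic letter $W$ as $y(W,0)$. Every
presheaf is the coproduct of its graded parts, so the braiding of
Lemma~\ref{lem:braid} extends to this category. The presheaf $\mathbf 1$ is a
summand of the terminal one, and the proof of Theorem~\ref{thm:model} goes
through.
\end{proof}

We do not know whether the terminal object can be dropped from (3), nor whether
equality is already undecidable in $\cI$, where there is no variable to serve
as the axis.

\appendix
\section{Miscellaneous proofs}

\begin{proof}[Proof of Lemma~\ref{lem:bundle}]
We work in the braid group on strands $0,\dots,l$, where strand $0$ is the axis
and $\sigma_k$ exchanges the strands in positions $k-1$ and $k$. The $k$th
winding is $J_k=\sigma_k\cdots\sigma_1\sigma_1\cdots\sigma_k$. For $k\ge1$ we
have $J_{k+1}=\sigma_{k+1}J_k\sigma_{k+1}$, and $\sigma_{k+1}$ commutes with
every $J_i$ other than $J_k$ and $J_{k+1}$. So if $k\notin\Sigma$ and
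$k+1\in\Sigma$, then
\[ \prod_{i\in\Sigma}J_i
  =\sigma_{k+1}\Bigl(\prod_{i\in\Sigma'}J_i\Bigr)\sigma_{k+1}, \]
where $\Sigma'$ is obtained from $\Sigma$ by replacing $k+1$ with $k$.
Repeating this, we find that
\[ \prod_{i\in\Sigma}J_i=b''\,(J_1\cdots J_h)\,b,\qquad h=|\Sigma|. \]
Here $b$ and $b''$ do not involve the axis, and $b$ moves the strands of
$\Sigma$ to the front, preserving their order and that of the other strands.

Now $J_1\cdots J_h$ is the full twist on strands $0,\dots,h$. It equals
$\omega_{a,P}$ followed by the full twist on strands $1,\dots,h$. Let $b'$ be
the latter twist followed by $b''$. The braid $b'b$ is pure because
$\omega_{a,P}$ and the $J_i$ are.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:weight}]
Let $\pi$ be the additive map from combinations of letters to combinations of
basic letters which fixes the basic letters and satisfies
\[ \pi(C_i)=A_i+B_i-Z_i,\qquad \pi(D_r)=-U_r. \]
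It preserves weight, and its value is unchanged by split and cap steps.

By induction, it suffices to treat the first collapse step $Y\Rightarrow W$ of
the chain. Up to that point each split has been used at most once, so $Y$ has
no repeated letter. The coefficients of $\pi(Y)-W$ are therefore at most $m+3$
in absolute value. This combination has weight zero, and the $l$th basic letter
has weight $-2(m+4)^l$, so its first non-zero coefficient would have to be
divisible by $m+4$. Hence $\pi(Y)=W$.

If $C_i$ occurs in $Y$, then so does $Z_i$, for otherwise the coefficient of
$Z_i$ in $\pi(Y)$ would be negative. Apply all the corresponding splits. The
result has the form $Y'+\sum_{r\in R}D_r$, where $Y'$ consists of basic
letters. Applying $\pi$ gives $Y'=W+\sum_{r\in R}U_r$. So the caps indexed by
$R$ can all be applied, and they leave exactly $W$.
\end{proof}

\end{document}
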